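\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}
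\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dv}{div}

\title[A short proof of Manin's conjecture for a family of hypersurfaces]{A short proof of Manin's conjecture for\\ the hypersurfaces $x_1/y_1+\cdots+x_n/y_n=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Destagnol proved the conjecture of Manin and Peyre for the hypersurface
$$x_1y_2\cdots y_n+x_2y_1y_3\cdots y_n+\cdots+x_ny_1\cdots y_{n-1}=0$$
of $\PP^{2n-1}_\Q$, for every $n\geqslant 3$. We give a short, self-contained proof, which also removes the factor $\log\log B$ from his error term. The count needs one lattice index, one convolution identity and one comparison of a sum with an integral. Peyre's constant is read off from a single chart of Salberger's crepant resolution, without a universal torsor.
\end{abstract}

\maketitle
\tableofcontents

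\section{Introduction and main results}

\subsection{Introduction}
Fix $n\geqslant3$. The equation
\begin{equation}\label{eq:W}
\sum_{i=1}^n x_i\prod_{j\neq i}y_j=0
\end{equation}
cuts out a normal, singular hypersurface $W_n$ of degree $n$ in $\PP^{2n-1}_\Q$. On the open subset $U_n$ where no $y_i$ vanishes, it says that the fractions $x_i/y_i$ add up to zero. These fractions and the ratios $y_i/y_n$ identify $U_n$ with $\mathbb G_a^{n-1}\times\mathbb G_m^{n-1}$.

Blomer, Brüdern and Salberger \cite{BBS} proved the conjecture of Manin and Peyre \cite{FMT,P95,P03} for $W_3$, with a power saving, by means of multiple Mellin integrals. Destagnol \cite{D} then treated all $n$. Following La Bretèche \cite{Br}, he factors $y_1,\dots,y_n$ into $2^n-1$ variables subject to coprimality conditions, and counts the $x_i$ by an induction on congruences. He then sums over $n$ carefully chosen variables in a prescribed order, after several truncations of the domain. His computation of Peyre's constant uses a crepant resolution, constructed by Salberger in the appendix to \cite{D}, and the universal torsor of that resolution. Two multiprojective models of \eqref{eq:W} are studied for $n=3$ by Bettin and Destagnol \cite{BD}.

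A recent preprint of Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} treats equivariant compactifications of connected solvable groups by adelic methods. Its Theorem~1 applies to Salberger's resolution and gives the leading term of the count, but no error term. The argument below is elementary and is independent of the results of these papers.

\subsection{Results}
For a point with coprime integral coordinates $(\bx,\by)$, put $H(\bx,\by)=\max_i\max(|x_i|,|y_i|)^n$. This height is anticanonical. Let $N(B;U_n)$ be the number of points of $U_n(\Q)$ with $H\leqslant B$.

\begin{theorem}\label{thm}
Let $n\geqslant3$. There is a constant $c_n>0$ such that, for $B\geqslant2$,
$$
N(B;U_n)=c_nB(\log B)^{2^n-n-1}+O\big(B(\log B)^{2^n-n-2}\big).
$$
The hypersurface $W_n$ has a crepant resolution which is almost Fano in the sense of \cite[Définition 3.1]{P03} and has Picard rank $2^n-n$, and $c_n$ is the constant predicted by Peyre.
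\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item This is the main theorem of \cite{D}, without the factor $\log\log B$ in the error term. As $W_n$ is singular, the words ``almost Fano'' refer to the resolution there too. The value of $c_n$ is given in \eqref{eq:cn}.
\item The main simplification is to sum over $\gcd(y_1,\dots,y_n)$ at the outset. A crude count of the $x_i$ is then enough, and the height condition can be replaced by a weight whose logarithm is Lipschitz. Against such a weight, all the remaining sums become integrals at once. No ordering of the variables and no truncation is needed, and $n=3$ is not a separate case.
\item Counting $\bx$ for fixed $\by$, and attaching a variable to each set of indices, are ideas taken from \cite{Br,D}. Lemma~\ref{lem:conv} is a factorisation of a familiar kind, see \cite[Theorem 5]{BBS} and \cite[\S3.3]{K}. Kim \cite[\S\S2--3]{K} also replaces harmonic sums by integrals in order to evaluate averages involving $1/\lcm$, and meets the polytope that gives the factor $\alpha$ below. The resolution is Salberger's; only its treatment is different.
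\end{itemize}

\section{Notation}

Implied constants depend only on $n$. We put $\N=\{1,2,\dots\}$, $[k]=\{1,\dots,k\}$, $c_+=\max(c,0)$ and
$$r=2^n-n-1.$$
The maximum norm is $\|\cdot\|$, and $\one=(1,\dots,1)$. Logarithms, exponentials and inequalities of vectors are taken coordinatewise. Let $\cI$ be the set of non-empty proper subsets of $[n]$, so that $|\cI|=2^n-2=n+r-1$. The indicator vector of $I\subseteq[n]$ is $\be_I\in\Z^n$. With $\nu$ running over $\Z_{\geqslant0}^n$, set
$$
\sigma_p=\sum_{\min\nu=0}p^{-\max\nu},\qquad
\fS=\prod_p\Big(1-\frac1p\Big)^{2^n-2}\sigma_p .
$$
The following lemma takes the place of the unique factorisation used in \cite{Br,D}.

\begin{lemma}\label{lem:conv}
There is a function $g:\N^n\to\R$ with
$$\sum_{\bd}|g(\bd)|(1+\log\|\bd\|)<\infty\qquad\text{and}\qquad\sum_{\bd}g(\bd)=\fS>0$$
such that, for all $\by\in\N^n$,
\begin{equation}\label{eq:conv}
\frac{1_{\gcd(\by)=1}}{\lcm(\by)}
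=\sum_{\substack{\bd\in\N^n,\ \bz\in\N^{\cI}\\ y_i=d_i\prod_{I\ni i}z_I\ \text{for all }i}}\frac{g(\bd)}{\prod_{I\in\cI}z_I}.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\nu$ with minimum $0$ and maximum $1$ are the $\be_I$ with $I\in\cI$. So there is no linear term in the expansion
$$
\prod_{I\in\cI}(1-t\xi^{\be_I})\sum_{\min\nu=0}t^{\max\nu}\xi^{\nu}=1+\sum_{k\geqslant2}Q_k(\xi_1,\dots,\xi_n)\,t^k .
$$
The polynomial $Q_k$ has no constant term and has degree at most $nk$. The absolute values of its coefficients add up to $O(k^n)$.

Let $g$ be the multiplicative function for which $g(p^{\nu_1},\dots,p^{\nu_n})$ is the coefficient of $\xi^\nu$ in this series at $t=1/p$. Dividing by the product over $I$ gives \eqref{eq:conv} when the $y_i$ are powers of $p$. The general case follows because both sides are multiplicative. Moreover
$$
\sum_{\nu\neq0}|g(p^{\nu_1},\dots,p^{\nu_n})|\,p^{(\nu_1+\cdots+\nu_n)/(3n)}\ll\sum_{k\geqslant2}k^np^{-2k/3}\ll p^{-4/3},
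$$
so $\sum_\bd|g(\bd)|(d_1\cdots d_n)^{1/(3n)}$ converges. Taking $\xi=\one$ shows that $\sum_\bd g(\bd)$ equals $\fS$, which is therefore an absolutely convergent product of positive factors.
\end{proof}

\section{Proof of the asymptotic formula in Theorem \ref{thm}}

\subsection{Reduction to positive and primitive $\by$}
For $\by\in\N^n$ and $P\geqslant1$, put
$$
N_\by(P)=\#\Big\{\bx\in\Z^n:\ \|\bx\|\leqslant P,\ \sum_i\frac{x_i}{y_i}=0\Big\},\qquad
M(P)=\sum_{\by\in\N^n,\ \|\by\|\leqslant P}N_\by(P).
$$
A rational point has two primitive representatives, and the sign of each pair $(x_i,y_i)$ may be changed freely. By Möbius inversion,
\begin{equation}\label{eq:mob}
N(B;U_n)=2^{n-1}\sum_{k\leqslant B^{1/n}}\mu(k)\,M\big(B^{1/n}/k\big).
\end{equation}
Since $N_{k\by}(P)=N_\by(P)$ for all $k\in\N$, we also have
\begin{equation}\label{eq:prim}
M(P)=\sum_{\by\in\N^n,\ \gcd(\by)=1}\Big\lfloor\frac P{\|\by\|}\Big\rfloor N_\by(P).
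\end{equation}

\subsection{The count for fixed $\by$}
Let $A$ be the hyperplane $a_1+\cdots+a_n=0$ of $\R^n$. Any $n-1$ of the coordinates define the same Lebesgue measure on $A$. For $\by\in\R_{>0}^n$, consider the symmetric convex body
$$
\cK(\by)=\{\ba\in A:\ |a_iy_i|\leqslant1\text{ for all }i\}.
$$

\begin{lemma}\label{lem:fibre}
For $\by\in\N^n$ and $P\geqslant\|\by\|$,
$$
N_\by(P)=\frac{y_1\cdots y_n}{\lcm(\by)}\,P^{n-1}\vol\cK(\by)\Big(1+O\Big(\frac{\|\by\|}P\Big)\Big).
$$
\end{lemma}

\begin{proof}
With $a_i=x_i/y_i$, we are counting the points of the lattice $\Lambda=A\cap\prod_iy_i^{-1}\Z$ in $P\cK(\by)$. This lattice contains $\Lambda_0=A\cap\Z^n$. The quotient $\Lambda/\Lambda_0$ is the kernel of the addition map
$$\prod_i(y_i^{-1}\Z/\Z)\longrightarrow\lcm(\by)^{-1}\Z/\Z,$$
which is surjective. Hence $[\Lambda:\Lambda_0]=y_1\cdots y_n/\lcm(\by)$.

The cell $\{\ba\in A:0\leqslant a_2,\dots,a_n<1\}$ has volume $1$ and lies in $n\|\by\|\cK(\by)$. Its translates by the points of a coset of $\Lambda_0$ tile $A$. The translates by those points which belong to $P\cK(\by)$ lie in $(P+n\|\by\|)\cK(\by)$, and they cover $(P-n\|\by\|)\cK(\by)$ if $P>n\|\by\|$. So the number of such points is between the two quantities $(P\pm n\|\by\|)_+^{n-1}\vol\cK(\by)$. It remains to add over the cosets in $\Lambda$.
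\end{proof}

For $\bu\in\R^n$ and $\by=e^{\bu}$, define
$$
\psi(\bu)=\frac{y_1\cdots y_n}{\|\by\|}\vol\cK(\by)>0,\qquad \delta(\bu)=\max\bu-\min\bu .
$$

\begin{lemma}\label{lem:psi}
For $\bu,\bu'\in\R^n$ and $c\in\R$,
$$
\psi(\bu+c\one)=\psi(\bu),\qquad
\psi(\bu')\leqslant e^{2n\|\bu-\bu'\|}\psi(\bu),\qquad
\psi(\bu)\leqslant2^{n-1}e^{-\delta(\bu)}.
$$
\end{lemma}

\begin{proof}
The first two claims follow from $\cK(e^c\by)=e^{-c}\cK(\by)$ and $\cK(e^{\bu'})\subseteq e^{\|\bu-\bu'\|}\cK(e^\bu)$. For the third, let $y_j$ be the least coordinate of $\by$. Dropping the condition on $a_j$ gives $\vol\cK(\by)\leqslant\prod_{i\neq j}(2/y_i)$.
\end{proof}

In particular $\psi$ and $\delta\psi$ are integrable over the hyperplane $u_n=0$. We set
$$
\fJ=\int_{\R^{n-1}}\psi(u_1,\dots,u_{n-1},0)\dd u_1\cdots\dd u_{n-1}>0.
$$

\subsection{A weighted sum over $\by$}
For $\bu\in\R^n$, let
$$
T(\bu)=\vol\Big\{(t_I)_{I\in\cI,\,|I|\geqslant2}\in\R_{\geqslant0}^{r-1}:\ \sum_It_I\be_I\leqslant\bu\Big\},\qquad V=T(\one)>0.
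$$
The function $T$ is non-decreasing in each coordinate, and $T(c\one)=Vc_+^{r-1}$. Suppose that $\bv\geqslant0$ and $m=\max\bu\geqslant0$. Then $\bu-\bv$ lies between $(m-\delta(\bu)-\|\bv\|)\one$ and $m\one$, so
\begin{equation}\label{eq:T}
T(\bu-\bv)=Vm^{r-1}+O\big((\delta(\bu)+\|\bv\|)\,m^{r-2}\big).
\end{equation}

\begin{prop}\label{prop:sum}
Let $h:\R\to\R_{>0}$ be such that $\log h$ is $1$-Lipschitz and the moments $\mu_k(h)=\int_0^\infty h(m)m^k\dd m$ are finite for $k\geqslant 0$. Then, uniformly in $h$,
$$
S(h):=\sum_{\by\in\N^n,\ \gcd(\by)=1}\frac{\psi(\log\by)}{\lcm(\by)}\,h(\log\|\by\|)
=\fS\fJ V\mu_{r-1}(h)+O\big(\mu_{r-2}(h)\big).
$$
\end{prop}

\begin{proof}
Put $\Phi(\bu)=\psi(\bu)h(\max\bu)$. By Lemma~\ref{lem:psi}, $\log\Phi$ is $(2n+1)$-Lipschitz. Write $L(\bt)=\sum_{I\in\cI}t_I\be_I$ and, for $\bv\in\R_{\geqslant0}^n$,
$$
R(\bv)=\sum_{\bz\in\N^\cI}\frac{\Phi(\bv+L(\log\bz))}{\prod_Iz_I}.
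$$
It is enough to prove that
\begin{equation}\label{eq:R}
R(\bv)=\fJ V\mu_{r-1}(h)+O\big((1+\|\bv\|)\,\mu_{r-2}(h)\big).
\end{equation}
Indeed, Lemma~\ref{lem:conv} then gives $S(h)=\sum_\bd g(\bd)R(\log\bd)$, the double series being absolutely convergent, and the proposition follows.

The boxes $\prod_I[\log z_I,\log(z_I+1))$ partition $\R_{\geqslant0}^{\cI}$. Their sides have length $z_I^{-1}\exp(O(1/z_I))$. On each box, $\log\Phi(\bv+L(\bt))$ varies by $O(\sum_I1/z_I)$, and $1/z_I\leqslant2e^{-t_I}$. Therefore
\begin{equation}\label{eq:int}
R(\bv)=\int_{\R_{\geqslant0}^\cI}\Phi(\bv+L(\bt))\Big(1+O\Big(\sum_{J\in\cI}e^{-t_J}\Big)\Big)\dd\bt .
\end{equation}
Put $\bu=\bv+L(\bt)$ and $m=\max\bu$, and note that $0\leqslant t_I\leqslant m$ for every $I$. In the main term of \eqref{eq:int}, use $\bu$ as a variable in place of $t_{\{1\}},\dots,t_{\{n\}}$. This term becomes
$$\int_{m\geqslant0}\Phi(\bu)T(\bu-\bv)\dd\bu.$$

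Now consider the error term indexed by $J$. The vectors $\be_I$ with $|I|=1$ form a basis of $\R^n$, and so do those with $|I|=n-1$. As $n\geqslant3$, one of these two bases does not contain $\be_J$. Use $\bu$ in place of the $n$ variables $t_I$ belonging to that basis; the Jacobian is a non-zero integer. The integral of $e^{-t_J}$ is at most $1$, and the $r-2$ remaining variables lie in $[0,m]$. So this term is $O\big(\int_{m\geqslant0}\Phi(\bu)m^{r-2}\dd\bu\big)$.

Together with \eqref{eq:T}, this gives
$$
R(\bv)=\int_{m\geqslant0}\psi(\bu)h(m)\Big(Vm^{r-1}+O\big((1+\|\bv\|+\delta(\bu))\,m^{r-2}\big)\Big)\dd\bu .
$$
The substitution $\bu\mapsto(u_1-u_n,\dots,u_{n-1}-u_n,m)$ preserves measure, since $m$ is a translate of $u_n$ once the differences are fixed. The functions $\psi$ and $\delta$ depend only on these differences. Integrating over the differences first yields \eqref{eq:R}.
\end{proof}

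\subsection{The asymptotic formula}
Let $\by\in\N^n$ and $s=\|\by\|/P$. By Lemma~\ref{lem:fibre},
$$
\Big\lfloor\frac P{\|\by\|}\Big\rfloor N_\by(P)=P^n\,\frac{\psi(\log\by)}{\lcm(\by)}\times
\begin{cases}1+O(s)&\text{if }s\leqslant1,\\ 0&\text{if }s>1.\end{cases}
$$
In both cases the last factor is $\min(1,1/s)+O(\min(s,1/s))$. Writing $\ell=\log P\geqslant0$, we deduce from \eqref{eq:prim} that
$$
M(P)=P^n\big(S(h_1)+O(S(h_2))\big),\qquad h_1(m)=\min(1,e^{\ell-m}),\quad h_2(m)=e^{-|\ell-m|}.
$$
Proposition~\ref{prop:sum} applies to both weights. For $0\leqslant k<r$ their moments satisfy
$$
\mu_k(h_1)=\frac{\ell^{k+1}}{k+1}+O\big((1+\ell)^k\big),\qquad \mu_k(h_2)\ll(1+\ell)^k .
$$
Hence, for all $P\geqslant1$,
$$
M(P)=\frac{\fS\fJ V}{r}\,P^n(\log P)^r+O\big(P^n(1+\log P)^{r-1}\big).
$$
We insert this in \eqref{eq:mob}, with $P=B^{1/n}/k$. Then $(\log P)^r=n^{-r}(\log B)^r+O((\log B)^{r-1}\log k)$, and $\sum_{k\leqslant B^{1/n}}\mu(k)k^{-n}=\zeta(n)^{-1}+O(B^{1/n-1})$. We obtain the asymptotic formula of Theorem~\ref{thm}, with
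\begin{equation}\label{eq:cn}
c_n=\frac{2^{n-1}\,\fS\fJ V}{r\,n^r\,\zeta(n)}>0.
\end{equation}

\section{Verification of Peyre's conjecture for $W_n$}

\subsection{A crepant resolution of $W_n$}
We use the standard dictionary between fans and toric varieties \cite{Fu}. Let $\mathbb T=\mathbb G_m^n/\mathbb G_m$, with homogeneous coordinates $\by$. Let $C$ be the toric variety for $\mathbb T$ whose maximal cones in $\R^n/\R\one$ are $u_1\geqslant\cdots\geqslant u_n$ and its images under permutations. This fan is the normal fan of the permutohedron, so $C$ is projective. Its rays are spanned by the $\be_I$ with $I\in\cI$, and we write $C_I$ for the corresponding divisors.

The cone $u_1\geqslant\cdots\geqslant u_n$ is spanned by the basis $\be_{[1]},\dots,\be_{[n-1]}$ of $\Z^n/\Z\one$. The dual basis consists of the characters
$$q_k=y_k/y_{k+1}\qquad(1\leqslant k<n).$$
So the corresponding chart of $C$ is $\mathbb A^{n-1}$ with coordinates $q_k$, and $q_k=0$ is the equation of $C_{[k]}$ there.

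Let $X\subseteq\PP^{2n-1}\times C$ be the closure of the graph of the morphism $U_n\to\mathbb T$, $(\bx,\by)\mapsto\by$. Denote the projections by $f:X\to W_n$ and $\pi:X\to C$. Then $f$ is an isomorphism above $U_n$, and we regard $U_n$ as an open subset of $X$. Permutations of the indices preserve the whole construction, so every local question can be settled above the chart just described.

\begin{prop}[Salberger]\label{prop:res}
The variety $X$ is a $\PP^{n-1}$-bundle over $C$, and $f$ is a crepant resolution: $\omega_X\cong f^*\omega_{W_n}\cong f^*\mathcal O(-n)$.
\end{prop}

\begin{proof}
On the graph we have
\begin{equation}\label{eq:chart}
y_i=q_i\cdots q_{n-1}\,y_n\quad(1\leqslant i<n),\qquad x_1=-\sum_{j=2}^nq_1\cdots q_{j-1}\,x_j .
\end{equation}
In $\PP^{2n-1}\times\mathbb A^{n-1}$ these equations define a closed copy of $\PP^{n-1}\times\mathbb A^{n-1}$, with coordinates $[x_2:\cdots:x_n:y_n]$ and $q_1,\dots,q_{n-1}$. The graph is its dense open subset $q_1\cdots q_{n-1}y_n\neq0$. So this copy is the part of $X$ above the chart. This proves the first claim, and shows that $X$ is smooth.

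Put $y_n=1$ on $U_n$. The adjunction isomorphism $\mathcal O(-n)\cong\omega_{W_n}$ sends $y_n^{-n}$ to the Poincaré residue form of \eqref{eq:W}. Up to sign, this form is
\begin{equation}\label{eq:eta}
\eta=\frac{\mathrm dx_2\cdots\mathrm dx_n\dd y_1\cdots\mathrm dy_{n-1}}{y_2\cdots y_n}
=\mathrm dx_2\cdots\mathrm dx_n\dd q_1\cdots\mathrm dq_{n-1}.
\end{equation}
On $\PP^{n-1}\times\mathbb A^{n-1}$, both $\eta$ and the section $y_n^{-n}$ of $f^*\mathcal O(-n)$ have divisor $-n\{y_n=0\}$. Hence the natural isomorphism $f^*\omega_{W_n}\cong\omega_X$ over $U_n$ extends above the chart, and by symmetry to all of $X$.
\end{proof}

The variety $X_{0,n}$ of \cite{D} is the closure of the same graph, so it coincides with $X$.

\subsection{The resolution is almost Fano}
A smooth, projective, geometrically integral variety is \emph{almost Fano} \cite[Définition 3.1]{P03} if $H^1(\mathcal O)=H^2(\mathcal O)=0$, its geometric Picard group is torsion-free, and its anticanonical class lies in the interior of the effective cone.

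Put $D_I=\pi^{-1}(C_I)$ for $I\in\cI$, and let $D_{[n]}$ be the $\PP^{n-2}$-subbundle $\by=0$. By \eqref{eq:chart}, these $2^n-1$ geometrically irreducible divisors are the components of $X\smallsetminus U_n$, and the section $y_i$ of $f^*\mathcal O(1)$ has divisor $\sum_{I\ni i}D_I$. Thus the class $E$ of $f^*\mathcal O(1)$ satisfies
\begin{equation}\label{eq:rel}
E=\sum_{i\in I\subseteq[n]}D_I\qquad(1\leqslant i\leqslant n).
\end{equation}

\begin{prop}\label{prop:pic}
Over $\Q$ and over $\overline\Q$, the group $\Pic X$ is free of rank $r+1$, with basis $E$ and the $D_I$ with $|I|\geqslant2$. The effective cone is generated by the $D_I$ with $\varnothing\neq I\subseteq[n]$. The variety $X$ is almost Fano.
\end{prop}

\begin{proof}
The coordinate ring of $U_n\cong\mathbb A^{n-1}\times\mathbb T$ is factorial, and its units are, up to constants, the Laurent monomials in the $y_i/y_n$. So $\Pic X$ is generated by $E$ and the $D_I$, subject only to the relations \eqref{eq:rel}. These eliminate $D_{\{1\}},\dots,D_{\{n\}}$ and leave the stated basis.

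For the cone we use the usual fixed point argument (compare \cite[Proposition 1.1]{TT}), over $\overline\Q$. The substitutions
$$(x_i,y_i)\longmapsto\big(b_i(x_i+a_iy_i),\,b_iy_i\big),\qquad \sum_ia_i=0,\quad b_1\cdots b_n\neq0,$$
form a connected commutative group. It acts on $C$ through $\mathbb T$, hence also on $X$. It is transitive on $U_n$ and preserves each $D_I$. Represent an effective class by an integral combination $D$ of the $D_I$. The group acts on the non-zero finite-dimensional space $H^0(X,\mathcal O(D))$ of rational functions, and so has a common eigenvector $\varphi$ there. The effective divisor $D+\dv\varphi$ is invariant, so it does not meet $U_n$. It is therefore a non-negative combination of the $D_I$.

Adding the relations \eqref{eq:rel} gives $-K_X=nE=\sum_I|I|\,D_I$. Every generator has a positive coefficient, so this class is interior to the effective cone. Finally, $X$ is smooth, projective and rational in characteristic zero, so $H^i(X,\mathcal O_X)=0$ for all $i>0$.
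\end{proof}

\subsection{The conjectural constant and the factors $\beta(X)$ and $\alpha(X)$}
By Proposition~\ref{prop:res}, $H\circ f$ is an anticanonical height on $X$. Peyre's prediction \cite[formule 5.1]{P03} is then $N(B;U_n)\sim c_{\rm Peyre}B(\log B)^{r}$, where
$$
c_{\rm Peyre}=\alpha(X)\,\beta(X)\,\tau_H(X).
$$
Here $\beta(X)=\#H^1(\Q,\Pic X_{\overline\Q})$. This equals $1$, because the Galois group acts trivially on the basis of Proposition~\ref{prop:pic}.

The factor $\alpha(X)$ is the volume of the slice $\langle-K_X,\cdot\rangle=1$ of the dual of the effective cone. The measure on the slice is the Lebesgue measure normalised by the lattice $(\Pic X)^\vee$, divided by $\mathrm d\langle-K_X,\cdot\rangle$. Let $s$ and $t_I$ ($|I|\geqslant2$) be the values of a linear form on our basis. By \eqref{eq:rel}, the dual cone is given by $t_I\geqslant0$ and $\sum_{|I|\geqslant2}t_I\be_I\leqslant s\one$. The slice is $ns=1$, with measure $n^{-1}\prod\mathrm dt_I$. Integrating over $t=t_{[n]}$ last, we find
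\begin{equation}\label{eq:alpha}
\alpha(X)=\frac1n\int_0^{1/n}V\Big(\frac1n-t\Big)^{r-1}\dd t=\frac V{r\,n^{r+1}} .
\end{equation}

\subsection{The Tamagawa number}
The factor $\tau_H(X)$ is the Tamagawa volume of the Brauer--Manin set of $X$. The Brauer group is a birational invariant of smooth projective varieties in characteristic zero \cite[\S7]{Gr}, and $X$ is rational over $\Q$. So $\Br X=\Br\Q$, and this set is the whole adelic space. As $\Pic X$ is split of rank $r+1$, Peyre's definition reads
$$
\tau_H(X)=\tau_\infty\prod_p\Big(1-\frac1p\Big)^{r+1}\tau_p,\qquad
\tau_v=\int_{U_n(\Q_v)}\frac{|\eta|_v}{\max(\|\bx\|_v,\|\by\|_v)^n}.
$$
Here $y_n=1$, the ring $\Z_p$ has measure $1$, and we have discarded the boundary, which has measure zero. The measure being integrated depends only on the metric on $\omega_X^{-1}$ that defines $H$. It is therefore invariant under permutations of the indices.

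\begin{lemma}\label{lem:tam}
We have $\tau_\infty=2^{n-1}n\,\fJ$ and $\tau_p=(1-p^{-1})^{n-2}(1-p^{-n})\,\sigma_p$.
\end{lemma}

\begin{proof}
With $a_i=x_i/y_i$, the first expression in \eqref{eq:eta} is $\eta=\mathrm da_2\cdots\mathrm da_n\dd y_1\cdots\mathrm dy_{n-1}$. At the real place, the signs of $y_1,\dots,y_{n-1}$ contribute a factor $2^{n-1}$. For fixed positive $\by$, the identity $c^{-n}=\int_c^\infty ns^{-n-1}\dd s$ gives
$$
\int_A\frac{\mathrm d\ba}{\max(\|\bx\|,\|\by\|)^n}
=\int_{\|\by\|}^\infty\frac{n\vol(s\cK(\by))}{s^{n+1}}\dd s
=\frac{n\vol\cK(\by)}{\|\by\|}=\frac{n\,\psi(\log\by)}{y_1\cdots y_{n-1}} .
$$
The integral of this over $y_1,\dots,y_{n-1}>0$ is $n\fJ$.

At a prime $p$, partition $U_n(\Q_p)$ according to the vector $\nu$ defined by $\nu_i=v_p(y_i)-\min_jv_p(y_j)$. To measure one part, we may assume by symmetry that $\nu_1\geqslant\cdots\geqslant\nu_n=0$. In the coordinates \eqref{eq:chart}, this part is given by $q_k\in p^{\nu_k-\nu_{k+1}}\Z_p^\times$, with $x_2,\dots,x_n$ arbitrary. As the $q_k$ are integral, $\max(\|\bx\|_p,\|\by\|_p)=\max(1,|x_2|_p,\dots,|x_n|_p)$. We use the second expression in \eqref{eq:eta}. The variables $q_k$ contribute $(1-p^{-1})^{n-1}p^{-\max\nu}$, and the variables $x_j$ contribute
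$$
\int_{\Q_p^{n-1}}\frac{\mathrm dx_2\cdots\mathrm dx_n}{\max(1,|x_2|_p,\dots,|x_n|_p)^n}
=1+(1-p^{1-n})\sum_{k\geqslant1}p^{-k}=\frac{1-p^{-n}}{1-p^{-1}} .
$$
Summing over $\nu$ gives the value of $\tau_p$.
\end{proof}

\subsection{Conclusion}
Since $(r+1)+(n-2)=2^n-2$, Lemma~\ref{lem:tam} gives $\tau_H(X)=2^{n-1}n\,\fJ\,\fS/\zeta(n)$. By \eqref{eq:alpha} and \eqref{eq:cn},
$$
c_{\rm Peyre}=\frac V{r\,n^{r+1}}\cdot\frac{2^{n-1}n\,\fJ\,\fS}{\zeta(n)}=c_n .
$$
Together with Section~3 and Propositions~\ref{prop:res} and~\ref{prop:pic}, this proves Theorem~\ref{thm}.\qed

\medskip
\noindent\textbf{Remark.} For $n=3$ one has $r=4$, $V=1/4$, $\sigma_p=(1+4p^{-1}+p^{-2})(1-p^{-1})^{-2}$ and
$$
\fJ=6\int_0^1\!\!\int_0^1\Big(4-\frac{(1+q_2-1/q_1)_+^2}{q_2}\Big)\dd q_1\dd q_2=\pi^2+24\log2-3 .
$$
Thus \eqref{eq:cn} becomes
$$
c_3=\frac{\pi^2+24\log2-3}{324}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big)\Big(1-\frac1{p^3}\Big),
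$$
which is the constant of \cite[Theorem 1]{BBS}.

\end{document}
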